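# A short proof that Nickel's embedding of UTₘ(ℤ) has exponential dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gul and Weiß proved that Nickel's embedding of $UT_m(\mathbb Z)$, taken with the standard Mal'cev basis, has dimension at least $2^{\lfloor m/2\rfloor-1}$. We prove this in under a page, using only matrix multiplication. A separate section, not needed for that proof, shows that the dimension lies between $2^{m-3}/m$ and $(1+\sqrt2)^m$.

## 1. Introduction

Let $m\ge2$, and let $G=UT_m(\mathbb Z)$ be the group of upper unitriangular $m\times m$ integer matrices. For $i<j$ put $s_{ij}=I+E_{ij}$, where $E_{ij}$ is a matrix unit. The *standard Mal'cev basis* lists the $s_{ij}$ by increasing $j-i$, with ties broken by increasing $i$:
$$s_{12},s_{23},\dots,s_{m-1,m},\ \ s_{13},s_{24},\dots,s_{m-2,m},\ \ \dots,\ \ s_{1m}.$$
Every $g\in G$ has a unique *normal form* $g=\prod s_{ij}^{\,t_{ij}(g)}$, with integer exponents and the factors in this order.

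Nickel's embedding [4] is the representation of $G$ on the module generated by the coordinate functions $t_{ij}$ under right translation. His algorithm computes a basis of this module. The dimension of the embedding is therefore
$$N=\dim\operatorname{span}_{\mathbb Q}\{\,g\mapsto t_{ij}(gh)\ :\ i<j,\ h\in G\,\}.$$

**Previous results.** The main theorem of Gul and Weiß [1, Theorem 3.9] is that $N\ge2^{\lfloor m/2\rfloor-1}$. It implies that Nickel's algorithm needs time exponential in $m$, and it refutes a polynomial bound claimed in [2]. Gul and Weiß also prove $N\le3^m$ for every ordering of the $s_{ij}$ that is a Mal'cev basis [1, Theorem 3.3], and they ask for tight bounds. I know of no other proof of their lower bound and no improvement of either bound.

**What is new.** The main contribution is a short proof of the following statement. It is the Gul–Weiß theorem for even $m$, and is stronger by a factor of two for odd $m$.

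**Theorem 1.** *For the standard Mal'cev basis, $N\ge2^{\lceil m/2\rceil-1}$.*

As in [1], we translate the corner coordinate $t_{1m}$ by products of about half of the generators $s_{i,i+1}$ and look for a product of shifted variables. In [1] that product is one summand of a polynomial that is only partly known. Finding it takes a long commutator collection, and six lemmas are used to show that the other summands cannot cancel it.

We instead evaluate the translates only on matrices whose inverse is bidiagonal. On these matrices there are no other summands, and one matrix identity gives the exact value. The proof uses no commutators, multiplication polynomials or outside results. It is all of Section 2.

Section 3 narrows the gap between the known bounds.

**Theorem 2.** *For the standard Mal'cev basis, $N\ge2^{m-3}/m$. For every ordering of the $s_{ij}$ that is a Mal'cev basis, $N\le(1+\sqrt2)^m$.*

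## 2. Proof of Theorem 1

Put $k=\lceil m/2\rceil$. The $\binom m2$ functions $t_{ij}$ are linearly independent, which settles $m=2,3$. Assume $m\ge4$.

For $u\in G$, the matrix $u^{-1}$ is the product of the factors $I-t_{ij}(u)E_{ij}$ in reverse order. In that order, $E_{ab}$ precedes $E_{bc}$ exactly when $b-a>c-b$. Multiplying out gives, for $i<j$,
$$(u^{-1})_{ij}=\sum(-1)^r\,t_{i_0i_1}(u)\cdots t_{i_{r-1}i_r}(u),\tag{1}$$
where the sum is over the paths $i=i_0<\dots<i_r=j$ with *strictly decreasing step lengths*.

**Lemma.** *If $u^{-1}-I$ vanishes in all rows $i>k$, then $t_{1m}(u)=-(u^{-1})_{1m}$.*

*Proof.* Let $i>k$. Then $t_{ij}(u)=0$ for all $j$, since otherwise the least exceptional $j$ would give $(u^{-1})_{ij}=-t_{ij}(u)\ne0$ by (1).

Now take a path in (1) from $1$ to $m$ with at least two steps, the last being $i\to m$. This step is shorter than the previous one, so $m-i<i-1$. Hence $i>k$ and $t_{im}(u)=0$. So only the one-step path contributes to $(u^{-1})_{1m}$. ∎

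**An exact formula.** For $x\in\mathbb Z^{m-1}$ put
$$D(x)=s_{12}^{x_1}s_{23}^{x_2}\cdots s_{m-1,m}^{x_{m-1}},\qquad X=\sum_i x_iE_{i,i+1}.$$
By (1), $D(x)^{-1}=I-X$. Thus $D(x)=I+X+X^2+\cdots$ has $(i,j)$ entry $x_i\cdots x_{j-1}$.

Let $y\in\mathbb Z^{m-1}$ satisfy $y_i=0$ for $k<i<m-1$, and define $Y$ in the same way. The first superdiagonals of unitriangular matrices add under multiplication, so the normal form of $g=D(x)D(y)$ begins with $D(x+y)$. Let $u$ be the rest of this normal form. Then $t_{1m}(g)=t_{1m}(u)$, and
$$u^{-1}=g^{-1}D(x+y)=(I-Y)(I-X)(I-X-Y)^{-1}=I+YX\,D(x+y).$$
The matrix $YX=\sum_{i\le m-2}y_ix_{i+1}E_{i,i+2}$ vanishes in all rows $i>k$. So the Lemma applies, and gives
$$\boxed{\,t_{1m}\big(D(x)D(y)\big)=-\,y_1x_2\prod_{i=3}^{m-1}(x_i+y_i).\,}\tag{2}$$

**Counting.** The set $J=\{i:3\le i\le k\}\cup\{m-1\}$ has $k-1$ elements. For $S\subseteq J$, let $y^S$ be the indicator vector of $\{1\}\cup S$. Let $x^S_i=y^S_i-1$ for $i\in J$, and $x_i^S=1$ otherwise. By (2), for $S,T\subseteq J$,
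$$t_{1m}\big(D(x^S)D(y^T)\big)=-\prod_{i\in J}\big(y^S_i+y^T_i-1\big)=\begin{cases}\pm1&\text{if }S=T,\\0&\text{if }S\ne T.\end{cases}$$
Hence the $2^{k-1}$ functions $g\mapsto t_{1m}\big(gD(y^T)\big)$ are linearly independent, and $N\ge2^{k-1}$. ∎

## 3. Supplement: proof of Theorem 2

By the *rank* of a function of two arguments we mean the rank of its matrix of values. The right translates of $t_{ij}$ span a space whose dimension is the rank of $(g,h)\mapsto t_{ij}(gh)$.

### 3.1. The lower bound

The bound is trivial for $m\le3$, so let $m\ge4$. We compute the normal form of $D(x)D(y)$ with no restriction on $y$. The recursion used for this is that of Scharf and Thibon [5] for noncommutative Witt symmetric functions. The link between those functions and codes is due to Luque and Thibon [3]. We prove everything we use.

Identify a set of words in the letters $a,b$ with its sum in the ring $\mathbb Z\langle\!\langle a,b\rangle\!\rangle$ of noncommutative power series. A *code* is a set of nonempty words such that no word has two different factorizations into its elements. The set
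$$C_2=\{ba^rb^s:r\ge1,\ s\ge0\}$$
is a code, because in any product of its elements the factors begin exactly at the occurrences of $ba$. It satisfies
$$1-C_2=(1-a-b)(1-a)^{-1}(1-b)^{-1}.$$

Suppose that $C_d$ is a code whose words have length at least $d$. Let $P_d$ be the set of its words of length $d$, and put
$$C_{d+1}=(C_d\setminus P_d)\cup P_dC_d .$$
The words of $C_{d+1}$ have length at least $d+1$. They form a code: a factorization over $C_{d+1}$ is recovered from the one over $C_d$ by reading from left to right and joining each unpaired factor in $P_d$ to the next factor. Since $C_d$ is a code, no word is listed twice in the definition of $C_{d+1}$. Therefore
$$(1+P_d)(1-C_d)=1-C_{d+1}.$$
Iterating and letting $d\to\infty$ gives
$$(1-b)(1-a)=\cdots(1+P_3)(1+P_2)(1-a-b).\tag{3}$$

Substitute the nilpotent matrices $X,Y$ for $a,b$. The left side becomes $(D(x)D(y))^{-1}$. Each $P_d$ becomes a matrix supported on the $d$-th superdiagonal. For any such matrix $P$, the matrix $I+P$ is the inverse of $\prod_i s_{i,i+d}^{-P_{i,i+d}}$, with $i$ increasing. So the right side is the inverse of a normal form. Reading off its exponents, we get, for $2\le n\le m-1$,
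$$t_{1,n+1}\big(D(x)D(y)\big)=-\sum_{w\in P_n}\ \prod_{i:\,w_i=a}x_i\ \prod_{i:\,w_i=b}y_i .$$
Distinct words give distinct monomials in $x$ and distinct monomials in $y$. This function therefore has rank $p_n:=|P_n|$, and so $N\ge p_n$.

To estimate $p_n$, substitute a single variable $q$ for both letters in (3):
$$(1-q)^2=(1-2q)\prod_{d\ge2}(1+p_dq^d).$$
Take logarithms and compare coefficients of $q^n$. For odd $n\ge3$ this gives
$$\sum_{d\mid n,\ d>1}d\,p_d^{\,n/d}=2^n-2 .$$
In particular, $p_d\le2^d/d$ for all odd $d\ge3$. A divisor $d$ with $1<d<n$ has $n/d\ge3$, so its term is at most $2^nd^{1-n/d}\le2^n/d^2$. Also
$$\sum_{j\ge1}\frac1{(2j+1)^2}<\sum_{j\ge1}\frac1{4j(j+1)}=\frac14 .$$
Hence $np_n\ge\frac34\,2^n-2\ge2^{n-1}$. Taking $n$ to be the odd one of $m-2$ and $m-1$ gives $N\ge2^{m-3}/m$. ∎

### 3.2. The upper bound

We refine the path count of [1, Theorem 3.3]. Fix any ordering of the $s_{ij}$ that is a Mal'cev basis.

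Multiplying out the normal form expresses the entry $g_{ij}$ as $t_{ij}(g)$ plus products of coordinates along certain paths from $i$ to $j$ with at least two steps. By induction on $d=j-i$, the function $t_{ij}(g)$ is thus a linear combination of products $g_{i_0i_1}\cdots g_{i_{r-1}i_r}$ with $i=i_0<\dots<i_r=j$.

Now substitute
$$(gh)_{ab}=g_{ab}+h_{ab}+\sum_{a<c<b}g_{ac}h_{cb}.$$
It follows that $t_{ij}(gh)$ is a linear combination of products along paths from $i$ to $j$, where each step contributes an entry of either $g$ or $h$. Each such product colours the $d$ unit intervals of $[i,j]$ with the colours $g$ and $h$. Group the products by their colouring.

Suppose that a colouring has $\alpha$ adjacent pairs coloured $gg$ and $\beta$ adjacent pairs coloured $hh$. The path must stop wherever the colour changes. So the monomial in the entries of $g$ is determined by whether the path stops in the middle of each pair $gg$. This leaves at most $2^\alpha$ monomials in $g$, and likewise at most $2^\beta$ monomials in $h$. The terms with this colouring therefore add up to a function of rank at most
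$$\min(2^\alpha,2^\beta)\le(\sqrt2)^{\alpha+\beta}.$$

Put $\lambda=1+\sqrt2$. The sum of $(\sqrt2)^{\alpha+\beta}$ over all colourings is $2\lambda^{d-1}$. Indeed, there are two choices for the first colour, and each later interval either changes the colour (weight $1$) or repeats it (weight $\sqrt2$). Since $m-d$ coordinates have $j-i=d$,
$$N\le\sum_{d=1}^{m-1}2(m-d)\lambda^{d-1}\le2\lambda^{m-1}\sum_{r\ge1}r\lambda^{-r}=\frac{2\lambda^m}{(\lambda-1)^2}=\lambda^m .\qquad∎$$

For the standard basis, the base of the exponential growth of $N$ thus lies in $[2,\,1+\sqrt2]$, compared with $[\sqrt2,\,3]$ in [1]. We do not determine its exact value.
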